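# Functoriality alone characterizes relative entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez and Fritz proved that a functor $\mathtt{FinStat}\to[0,\infty]$ is a multiple of relative entropy if it is convex linear, lower semicontinuous, and zero on optimal hypotheses. We drop all three assumptions and classify every functor that is merely *finite* on optimal hypotheses. In particular, convex linearity is redundant in their theorem. The same classification holds for finite-dimensional C\*-algebras. On standard Borel spaces and on arbitrary von Neumann algebras, we prove that every $[0,\infty)$-valued functor on the morphisms of finite relative entropy is a multiple of relative entropy plus a coboundary. This needs no convexity, monotonicity, continuity or measurability assumption.

## 1. Setting and results

### 1.1 The categories

An object of $\mathtt{FinStat}$ is a finite probability space $(X,p)$. A morphism $(f,s):(X,p)\to(Y,q)$ consists of a function $f:X\to Y$ and a stochastic map $s:Y\rightsquigarrow X$ with $fp=q$ and $fs=1_Y$. Using standard Borel spaces, Borel maps and Markov kernels instead gives the category $\mathtt{SbStat}$.

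For von Neumann algebras $M,N$, a *splitting* $(\iota,E)$ consists of a normal unital $*$-homomorphism $\iota:N\to M$ and a normal unital completely positive map $E:M\to N$ with $E\iota=\mathrm{id}_N$. An object of $\mathtt{W^*Stat}$ is a von Neumann algebra with a normal state. A morphism $m:(M,\omega)\to(N,\psi)$ is a splitting with $\omega\iota=\psi$. Neither the states nor $E$ need be faithful.

The finite-dimensional algebras form a full subcategory $\mathtt{NCFinStat}$, which is the category of [Pa] with arrows reversed. Its commutative part is $\mathtt{FinStat}$. We use the algebraic notation for statements that apply to all four categories.

The morphism $m$ is *optimal* if $\psi E=\omega$. For a function $D$ of pairs of states, put $D(m)=D(\omega,\psi E)$. Let $S$ denote relative entropy (Kullback–Leibler, Umegaki or Araki), and put $\mathrm{RE}(m)=S(m)$. A functor to $[0,\infty]$ sends identities to $0$ and composites to sums. We use $0\cdot\infty=0$.

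### 1.2 Previous results

* Baez and Fritz [BF] proved that every convex linear, lower semicontinuous functor $\mathtt{FinStat}\to[0,\infty]$ vanishing on optimal morphisms is $c\,\mathrm{RE}$, with $c\in[0,\infty]$. They gave counterexamples when semicontinuity is omitted.
* Gagné and Panangaden [GP] extended this to standard Borel spaces, keeping all three axioms.
* Leinster [Le] characterized $S$ among real-valued functions of absolutely continuous pairs on finite sets. His axioms are measurability, symmetry, vanishing, and a weighted chain rule that includes convex linearity.
* Petz [Pe] proposed a characterization for matrix algebras, whose proof has a gap [BF, §5]. Parzygnat [Pa] asked for a Baez–Fritz theorem on $\mathtt{NCFinStat}$ and proved functoriality for faithful states.
* Longo [Lo] characterized positive multiples of $S$ on all von Neumann algebras. He assumes non-degeneracy, monotonicity under normal unital completely positive maps, and lower semicontinuity in each state. He also assumes either a conditional-expectation identity, or additivity and superadditivity.
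* The finite-dimensional characterizations of Wilming–Gallego–Eisert [WGE] and Gour [Go] also assume forms of monotonicity and continuity. Mu, Pomatto, Strack and Tamuz [MPST] showed that finite-valued, additive, monotone classical divergences on bounded pairs are mixtures of Rényi divergences.

### 1.3 New results

A *potential* is a function $\Phi$ from objects to $[0,\infty)$ that vanishes on the one-point object. Its *coboundary* is
$$\partial\Phi(m)=\Phi(M,\omega)-\Phi(N,\psi).$$
It is additive under composition and does not depend on the hypothesis $E$.

Write $\omega\ll\varphi$ if $\operatorname{supp}\omega\le\operatorname{supp}\varphi$, and $\omega\sim\varphi$ if the supports are equal. For a relation $R$ on states, let $D_{R,c}$ equal $cS$ on $R$ and $\infty$ off $R$. Write $[a]=(a,1-a)$. Let $\beta$ be the morphism from $(\{0,1\},[1])$ to the point with hypothesis $[\frac12]$, so that $\mathrm{RE}(\beta)=\log2$.

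**Theorem A.** *Let $F$ be a functor from $\mathtt{FinStat}$ or $\mathtt{NCFinStat}$ to $[0,\infty]$ that is finite on optimal morphisms. Then $F=\partial\Phi+D$ for a unique potential $\Phi$ and a unique $D$ in the list*
$$D_{\mathrm{all},0}=0,\qquad D_{=,0}=\infty\cdot S,\qquad D_{\ll,c},\qquad D_{\sim,c}\qquad(0\le c<\infty).\tag{1}$$
*Conversely, each such $\partial\Phi+D$ is a functor provided it is nonnegative. On $\mathtt{FinStat}$, it is nonnegative exactly when $\Phi(X,p)\ge\Phi(Y,fp)$ for all $p$ and all surjections $f:X\to Y$.*

**Corollary B.** *Let $F$ be a functor from $\mathtt{FinStat}$ or $\mathtt{NCFinStat}$ to $[0,\infty]$ that vanishes on optimal morphisms.*

1. *$F$ belongs to the list (1), and is therefore convex linear.*
2. *If $F$ is lower semicontinuous, then $F=c\,\mathrm{RE}$ for some $c\in[0,\infty]$.*
3. *If $0<F(\beta)<\infty$, then $F=(F(\beta)/\log 2)\,\mathrm{RE}$.*

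Part 2 removes an axiom from the Baez–Fritz theorem and answers Parzygnat's question. The counterexamples $G,G'$ of [BF] are $D_{\sim,0}$ and $D_{\sim,1}$, and part 1 lists all the others.

**Theorem C.** *Let $F$ be a functor from $\mathtt{W^*Stat}$ or $\mathtt{SbStat}$ to $[0,\infty]$ that is finite on optimal morphisms and on $\beta$. Then $F=\partial\Phi+D$ for a potential $\Phi$ and a function $D\ge0$ of pairs of states that vanishes on equal pairs. Put $c=D(\beta)/\log2$.*

*(a) We have $D\ge cS$.*

*(b) Suppose that either*

* *(i) $D$ is finite wherever $S$ is finite, or*
* *(ii) $D$ is norm lower semicontinuous in its first argument.*

*Then $D=cS$ wherever $S$ is finite. If also $c>0$, then $D=cS$ everywhere.*

**Corollary D.** *The following hold in each of the four categories.*

1. *Every functor from the subcategory $\{m:\mathrm{RE}(m)<\infty\}$ to $[0,\infty)$ equals $c\,\mathrm{RE}+\partial\Phi$ for a unique $c\in[0,\infty)$ and a unique potential $\Phi$.*
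2. *Let $F$ be a $[0,\infty]$-valued functor that vanishes on optimal morphisms. Suppose that its value on morphisms to the point is norm lower semicontinuous in the source state. Suppose also that $0<F(m)<\infty$ for some morphism $m$ of finite sets or finite-dimensional algebras. Then $F=c\,\mathrm{RE}$ with $0<c<\infty$.*

Compared with the conditional-expectation form of Longo's theorem, part 2 drops monotonicity and semicontinuity in the second state. In exchange, non-degeneracy is tested in finite dimension. Part 1 uses no regularity assumption at all.

## 2. From functors to divergences

A *chain divergence* is a function $D$ of pairs of states, with values in $(-\infty,\infty]$, such that:

* **(D1)** $D(\omega,\omega)=0$.
* **(D2)** $D(\omega,\chi E)=D(\omega,\omega\iota E)+D(\omega\iota,\chi)$ for every splitting and all states $\omega$ on $M$ and $\chi$ on $N$.
* **(D3)** $\inf_\varphi D(\omega,\varphi)>-\infty$ for each $\omega$.

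Classically, (D2) reads $D(p,st)=D(p,sfp)+D(fp,t)$.

**Lemma 1.** *A functor $F$ to $[0,\infty]$ that is finite on optimal morphisms can be written uniquely as $\partial\Phi+D$, with $\Phi$ a potential and $D$ a chain divergence.*

*Proof.* Let $K(\omega,\varphi)$ be the value of $F$ on the morphism from $(M,\omega)$ to the point with hypothesis $\varphi$. Any such decomposition must have
$$\Phi(\omega)=K(\omega,\omega),\qquad D(\omega,\varphi)=K(\omega,\varphi)-\Phi(\omega).$$
Take these as definitions. Then $\Phi$ is a potential, and (D1) and (D3) hold.

Functoriality gives $K(\omega,\chi E)=F(m)+K(\psi,\chi)$, that is,
$$D(\omega,\chi E)=F(m)-\partial\Phi(m)+D(\psi,\chi).$$
Taking $\chi=\psi$ gives $F=\partial\Phi+D$. Substituting this back gives (D2). ∎

Conversely, (D2) says that $m\mapsto D(m)$ is additive under composition.

**Lemma 2.** *Every chain divergence has the following properties.*

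* **(E1)** *$D(\psi E,\chi E)=D(\psi,\chi)$ for every splitting. In particular, $D$ is invariant under isomorphisms.*
* **(E2)** *$D(\omega\otimes\omega',\varphi\otimes\varphi')=D(\omega,\varphi)+D(\omega',\varphi')$.*
* **(E3)** *If $e$ is a projection with $\omega(e)=\varphi(e)=1$, then restriction to $eMe$ does not change $D(\omega,\varphi)$.*

*Proof.* For (E1), take $\omega=\psi E$ in (D2).

For (E2), applying (D2) with $E=\mathrm{id}\otimes\varphi'$ expresses the left side as $D(\omega\otimes\omega',\omega\otimes\varphi')+D(\omega,\varphi)$. The first term is $D(\omega',\varphi')$, by (E1) with $E=\omega\otimes\mathrm{id}$.

For (E3), let $e\ne1$ and $A=eMe$. Choose a normal state $\chi$ on $M$ with $\chi(e)=0$, and a normal state $\chi'$ on $A$. Apply (E1) to these three splittings:

* $A\oplus\mathbb C\to M$, $(x,\lambda)\mapsto x+\lambda(1-e)$, with left inverse $y\mapsto(eye,\chi(y))$;
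* $A\oplus\mathbb C\to A\oplus A$, $(x,\lambda)\mapsto(x,\lambda e)$, with left inverse $(x,y)\mapsto(x,\chi'(y))$;
* the diagonal $A\to A\oplus A$, with left inverse $(x,y)\mapsto x$.

They connect $(\omega,\varphi)$ to $(\omega|_A,\varphi|_A)$ through the pairs $(\omega|_A\oplus0,\varphi|_A\oplus0)$. ∎

### Facts about $S$

We use the following standard properties [OP, Chapter 5].

* $S(\omega,\omega)=0$ and $\|\omega-\varphi\|^2\le2S(\omega,\varphi)$.
* $S$ is norm lower semicontinuous.
* $S(\omega,\varphi)<\infty$ implies $\omega\ll\varphi$, and the converse holds in finite dimension.
* $S$ satisfies (E3).
* $S$ satisfies (D2) when $E$ is faithful [OP, Theorem 5.15].

The last property extends to every splitting. Let $e$ be the least projection with $E(e)=1$. Since $E$ is an $N$-bimodule map, $E(\iota(u)e\,\iota(u)^*)=1$ for every unitary $u\in N$. Hence $e$ commutes with $\iota(N)$.

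If $\omega(e)<1$, then $S(\omega,\chi E)$ and $S(\omega,\omega\iota E)$ are both infinite, so (D2) holds. If $\omega(e)=1$, pass to $eMe$, where $E$ is a faithful left inverse of $y\mapsto\iota(y)e$. Thus $S$ is a chain divergence. For standard Borel spaces this is the usual chain rule; see [GP].

## 3. Finite sets

Let $D$ be a chain divergence on finite sets, and let $R=\{(p,r):D(p,r)<\infty\}$.

**Proposition 3.** *$R$ is one of $=$, $\sim$, $\ll$, or the set of all pairs.*

*Proof.* By (D2),
$$(p,st)\in R\iff(p,sfp)\in R\ \text{ and }\ (fp,t)\in R.\tag{2}$$
By (E2), $R$ is closed under tensor products.

It is also closed under applying a stochastic map $k:X\rightsquigarrow Y$ to both distributions. Indeed, by (E1), passing to the joint distributions $p_xk_{yx}$ and $r_xk_{yx}$ does not change $D$. Then apply (2) to the projection onto $Y$, with $s$ a conditional distribution of the second joint distribution.

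For $a>b$ and distributions $p',r'$ on a common set, put
$$k_0=\frac{(1-b)p'-(1-a)r'}{a-b},\qquad k_1=\frac{ar'-bp'}{a-b}.\tag{3}$$
Both vectors have total mass one. If they are nonnegative, they are the columns of a stochastic map sending $([a],[b])$ to $(p',r')$. We draw three conclusions.

*(a) If $R$ contains a pair with $p\ne r$, it contains $\sim$.* By tensor powers and the law of large numbers, $R$ contains pairs $([a],[b])$ with $(a,b)$ arbitrarily close to $(1,0)$. If $p'\sim r'$, the vectors (3) are nonnegative for $(a,b)$ close enough to $(1,0)$.

*(b) If $R$ contains a pair with $\theta=r(\operatorname{supp}p)<1$, it contains $\ll$.* Tensor powers give $([1],[\theta^n])\in R$. If $p'\ll r'$, the vectors (3) are nonnegative for large $n$.

*(c) If $R$ contains a pair with $\theta=p(\operatorname{supp}r)<1$, it contains all pairs.* Here $([1-\theta^n],[0])\in R$, so by (3), $R$ contains every pair $(p',r')$ with $r'\ll p'$.

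Take $P=(\frac12,\frac12,0)$ on $\{0,1,2\}$. Let $f$ have fibres $\{0\}$ and $\{1,2\}$, and let $s$ have columns $\delta_0,\delta_2$. Since $(P,s[1])=(P,\delta_0)\in R$, (2) gives $(P,s[\frac12])\in R$. Since also $([\frac12],[0])\in R$, (2) gives $(P,s[0])=(P,\delta_2)\in R$. These two distributions have disjoint supports, so a stochastic map sends them to any prescribed pair.

If (c) does not apply, then $R$ is contained in $\ll$. If (b) does not apply either, then $R$ is contained in $\sim$. If none of the three applies, then $R$ is equality. ∎

The next proposition is the main step. Its three-point identity is related to the generalized fundamental equation of information [KN, Ma], but we solve it directly.

**Proposition 4.** *If $R$ contains $\sim$, there is $c\in[0,\infty)$ with $D=cS$ on $\sim$.*

*Proof.* By (E3), it suffices to treat distributions of full support. For $0<a<1$ and $t\in\mathbb R$, put
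$$\zeta(t)=\log(1+e^t),\qquad g_a(t)=D\Big([a],\Big[\frac{e^t}{1+e^t}\Big]\Big).$$
For $h>0$, the map $t\mapsto\zeta(t+h)-\zeta(t)$ is a bijection from $\mathbb R$ to $(0,h)$. So we can define $J_h:(0,1)\times(0,h)\to\mathbb R$ by
$$J_h\big(a,\zeta(t+h)-\zeta(t)\big)=g_a(t+h)-g_a(t).$$

For a nonempty proper subset $U\subset X$, define the *tilt*
$$T_{U,h}r=\frac{e^{h1_U}r}{Z},\qquad Z=1+(e^h-1)r(U).$$
It preserves the conditional distributions on $U$ and on its complement, and it raises the log-odds of $U$ by $h$. Apply (D2) to this two-set partition, once for $r$ and once for $T_{U,h}r$, and subtract:
$$D(p,T_{U,h}r)-D(p,r)=J_h\big(p(U),\log Z\big).\tag{4}$$

*Step 1: $J_h$ is additive.* Take $p=(a,b,1-a-b)$ and $r=(u,v,1-u-v)$. Tilting the first point by $h$ and then the second by $h$ is the same as tilting their union by $h$. Put
$$z_1=\log(1+(e^h-1)u),\qquad z=\log(1+(e^h-1)(u+v)).$$
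Normalizing constants multiply, so (4) gives
$$J_h(a,z_1)+J_h(b,z-z_1)=J_h(a+b,z).$$
All $a,b>0$ with $a+b<1$ and all $0<z_1<z<h$ occur. Thus $J_h(x+y)=J_h(x)+J_h(y)$ whenever $x,y,x+y$ lie in its domain.

Extend $J_h$ to the open positive quadrant by $x\mapsto nJ_h(x/n)$ for large $n$, and then to $\mathbb R^2$ by taking differences. The extension is well defined and additive. Hence
$$J_h(a,z)=A_h(a)+B_h(z)$$
with additive functions $A_h,B_h:\mathbb R\to\mathbb R$.

*Step 2: $B_h$ does not depend on $h$.* Tilt the first point by $h$ and the second by $k>0$, in both orders. Put $x=(e^h-1)u$ and $y=(e^k-1)v$, and now let
$$z_1=\log(1+x),\qquad z_2=\log(1+y),\qquad z=\log(1+x+y).$$
After cancelling $A_h(a)+A_k(b)$, equation (4) gives
$$B_h(z_1)+B_k(z-z_1)=B_k(z_2)+B_h(z-z_2).$$
So $B_h-B_k$ vanishes at $z_1+z_2-z=\log\big(1+\frac{xy}{1+x+y}\big)$. These numbers fill a nondegenerate interval. By additivity, $B_h=B_k=:B$.

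*Step 3: the additive functions are linear.* Put
$$L_a(t)=g_a(t)-g_a(0)-B(\zeta(t)-\zeta(0)).$$
Then $L_a(0)=0$ and $L_a(t+h)-L_a(t)=A_h(a)$ for all $t$ and all $h>0$. Hence $L_a$ is additive.

By (D3), the additive function $(t,z)\mapsto L_a(t)+B(z)$ is bounded below on the graph $\Gamma$ of $\zeta$, and therefore on $\Gamma+\Gamma$. This sumset has nonempty interior, because
$$(t,t')\mapsto(t+t',\zeta(t)+\zeta(t'))$$
has Jacobian $\zeta'(t')-\zeta'(t)\ne0$ for $t\ne t'$. An additive function on $\mathbb R^n$ that is bounded below on a nonempty open set is linear [Ku].

Thus $B(z)=cz$ and $L_a(t)=-\alpha(a)t$ for real numbers $c$ and $\alpha(a)$. Therefore
$$g_a(t)=c\,\zeta(t)-\alpha(a)t+\text{const}(a).$$
Boundedness below as $t\to\pm\infty$ gives $0\le\alpha(a)\le c$. Since $\alpha(a)=-A_1(a)$ is additive and bounded on $(0,1)$, we have $\alpha(a)=\kappa a$ for a constant $\kappa$. Exchanging the two points gives $g_{1/2}(t)=g_{1/2}(-t)$. As $\zeta(t)-\zeta(-t)=t$, this forces $\kappa=c$.

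*Step 4: conclusion.* The right side of (4) now equals
$$c\big(\log Z-hp(U)\big)=c\big(S(p,T_{U,h}r)-S(p,r)\big).$$
So $D(p,\cdot)-cS(p,\cdot)$ is invariant under tilts and their inverses. These connect any two distributions of full support, and the difference vanishes at $r=p$. ∎

**Proposition 5.** *On finite sets, $D$ belongs to the list (1).*

*Proof.* If $R$ is $=$ or $\sim$, this follows from (D1) and Proposition 4.

Suppose $R$ contains all pairs. By (E1), every pair with disjoint supports has the same finite value $d=D([1],[0])$. Tensoring any pair $(p,r)$ with $([1],[0])$ gives such a pair. Hence $D(p,r)+d=d$, and $D=0$.

Finally, suppose $R$ is $\ll$. On $R$, the real function $\Delta=D-cS$ satisfies (D2) and (E2), and it vanishes on $\sim$. Put $\gamma(\theta)=\Delta([1],[\theta])$ for $0<\theta\le1$. Applying (D2) to the partition into $\operatorname{supp}p$ and its complement gives
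$$\Delta(p,r)=\gamma\big(r(\operatorname{supp}p)\big).$$
(If $p$ has full support, both sides are zero.)

Take $P$ and $f$ as in Proposition 3(c). For $0<\theta<1$, let $s$ have columns $\delta_0$ and $\theta\delta_1+(1-\theta)\delta_2$. For $0<u<1$,
$$\gamma\big(u+(1-u)\theta\big)=\Delta(P,s[u])=\Delta(P,s[\tfrac12])+\Delta([\tfrac12],[u]).$$
The last term is zero, so $\gamma$ is constant on $(\theta,1)$. As $\theta$ is arbitrary, $\gamma$ is constant on $(0,1)$. By (E2), $\gamma(\theta^2)=2\gamma(\theta)$, so the constant is zero. ∎

## 4. Proofs of Theorem A and Corollary B

**Each function in (1) is a chain divergence on finite-dimensional algebras.** Since $S$ is one, we only need to check that, with $\psi=\omega\iota$,
$$(\omega,\chi E)\in R\iff(\omega,\psi E)\in R\ \text{ and }\ (\psi,\chi)\in R.$$
This is trivial for the set of all pairs. It holds for $\ll$ because that is the set where $S$ is finite.

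Both $=$ and $\sim$ are equivalence relations preserved by composition with unital positive maps. For $\sim$, this is because it means $C^{-1}\varphi\le\omega\le C\varphi$ for some $C$. For these two relations, each side of the displayed equivalence implies $(\psi,\chi)\in R$, and hence $(\psi E,\chi E)\in R$. Symmetry and transitivity then give the other side.

**There are no other chain divergences.** Let $D$ be one, and let $D_{R,c}$ be its restriction to commutative algebras, given by Proposition 5. Identify states with density matrices, and let $\tau$ be the normalized identity.

Two commuting densities lie in a maximal abelian subalgebra, and the trace-preserving expectation onto it preserves both states. By (E1), $D=D_{R,c}$ on commuting pairs.

For a general pair $(\rho,\sigma)$ we compare with the trace, an idea of Petz [Pe]. Choose a maximal abelian subalgebra containing $\sigma$, and let $\rho'$ be the image of $\rho$ under the trace-preserving expectation onto it. By (D2) and (E1),
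$$D(\rho,\sigma)=D(\rho,\rho')+D(\rho',\sigma),\qquad D(\rho,\tau)=D(\rho,\rho')+D(\rho',\tau).\tag{5}$$
The same identities hold for $D_{R,c}$. The pairs $(\rho',\sigma)$, $(\rho,\tau)$ and $(\rho',\tau)$ commute. So $D(\rho,\sigma)=D_{R,c}(\rho,\sigma)$ whenever $D(\rho',\tau)<\infty$. This settles the cases where $R$ is $\ll$ or the set of all pairs.

Let $R$ be $\sim$. By (E3) we may assume that $\rho+\sigma$ is invertible, and then so is $\rho'+\sigma$. If $\rho'\not\sim\sigma$, the first identity in (5) makes both $D(\rho,\sigma)$ and $D_{R,c}(\rho,\sigma)$ infinite. If $\rho'\sim\sigma$, then $\rho'$ is invertible, so $D(\rho',\tau)<\infty$ and the previous paragraph applies.

Let $R$ be $=$, and suppose $D(\rho,\sigma)<\infty$. By (5), $\rho'=\sigma$ for every choice of the subalgebra. Hence $\operatorname{tr}\rho x=\operatorname{tr}\sigma x$ for every self-adjoint $x$ commuting with $\sigma$. In particular, $\operatorname{tr}\rho\sigma=\operatorname{tr}\sigma^2$.

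By (E2), the same conclusion applies to $(\rho\otimes\rho,\sigma\otimes\sigma)$. Write $M=\bigoplus_iM_{n_i}$, and take $x\in M\otimes M$ to be the sum of the flip operators of the blocks $M_{n_i}\otimes M_{n_i}$. It is self-adjoint and commutes with $\sigma\otimes\sigma$, and it gives $\operatorname{tr}\rho^2=\operatorname{tr}\sigma^2$. Therefore $\operatorname{tr}(\rho-\sigma)^2=0$, so $\rho=\sigma$.

**Proof of Theorem A.** The classification and its converse follow from the above, Proposition 5 and Lemma 1. For the last sentence, note that every surjection of finite sets admits an optimal hypothesis, and that the functions in (1) are nonnegative. ∎

**Proof of Corollary B.** Here $\Phi=0$, so $F$ belongs to (1). A convex combination of morphisms corresponds to a pair
$$\big(\lambda\omega\oplus(1-\lambda)\omega',\ \lambda\varphi\oplus(1-\lambda)\varphi'\big).$$
For $0<\lambda<1$, this pair lies in $R$ exactly when both $(\omega,\varphi)$ and $(\omega',\varphi')$ do. Its relative entropy is $\lambda S(\omega,\varphi)+(1-\lambda)S(\omega',\varphi')$. For $\lambda\in\{0,1\}$, use (E3). This proves part 1.

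Let $a\uparrow1$. The function $D_{\sim,c}$ fails to be lower semicontinuous along $([a],[\frac12])$, and $D_{\ll,0}$ fails along $([\frac12],[a])$. The remaining members of (1) are the functions $cS$ with $c\in[0,\infty]$. This proves part 2.

Only $D_{\ll,c}=cS$ with $c>0$ is positive and finite on $\beta$. This proves part 3. ∎

## 5. Proofs of Theorem C and Corollary D

We first work in $\mathtt{W^*Stat}$. Let $D$ be the chain divergence from Lemma 1. Since $D(\beta)<\infty$, Theorem A shows that in finite dimension $D$ is either $D_{\ll,c}$, or $0$ with $c=0$. In both cases $c\ge0$, and $D=cS$ on finite-dimensional pairs with $\omega\ll\varphi$.

### 5.1 Automatic positivity and continuity

We use infinite tensor products $\bigotimes_n(M_n,\varphi_n)$. To form one, represent each $M_n$ faithfully and normally with $\varphi_n$ a vector state, and take the tensor product along these vectors. For each $n$, the result is the tensor product of the first $n$ factors and the tail.

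**Lemma 6.** *$D\ge0$. Consequently, by (D2), $D(\omega,\chi E)\ge D(\omega\iota,\chi)$ for every splitting.*

*Proof.* Let $\Omega$ be the product state on $\bigotimes_n(M,\omega)$. Let $\Omega_n$ be obtained by replacing its first $n$ factors by $\varphi$. By (E2), $D(\Omega,\Omega_n)=nD(\omega,\varphi)$. By (D3), this is bounded below in $n$. ∎

**Lemma 7.** *Assume (i). If $(\omega_n,\varphi_n)$ are pairs of states on algebras $M_n$ with $S(\omega_n,\varphi_n)\to0$, then $D(\omega_n,\varphi_n)\to0$.*

*Proof.* Otherwise, after passing to a subsequence, $S(\omega_n,\varphi_n)\le2^{-n}$ and $D(\omega_n,\varphi_n)\ge\varepsilon>0$. On $(M,\varphi)=\bigotimes_n(M_n,\varphi_n)$, put
$$\psi_n=\omega_1\otimes\dots\otimes\omega_n\otimes\varphi_{n+1}\otimes\cdots.$$
Then $\|\psi_n-\psi_{n-1}\|=\|\omega_n-\varphi_n\|\le2^{(1-n)/2}$. So $\psi_n$ converges in norm to a normal state $\psi$. Additivity and lower semicontinuity of $S$ give $S(\psi,\varphi)\le1$. By (i), $D(\psi,\varphi)<\infty$.

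On the other hand, $\psi$ restricts to $\omega_1\otimes\dots\otimes\omega_n$ on the first $n$ factors, and there is a $\varphi$-preserving expectation onto these factors. Lemma 6 and (E2) give $D(\psi,\varphi)\ge n\varepsilon$ for every $n$, a contradiction. ∎

### 5.2 Approximation

Call a pair $(\omega,\varphi)$ *good* if $D(\omega,\varphi)\ge cS(\omega,\varphi)$, with equality in case $S(\omega,\varphi)<\infty$ and $D$ satisfies (i) or (ii). Theorem C amounts to the statement that every pair is good.

**Lemma 8.** *Let $\varphi$ be faithful. Let $M_n\subset M$ be increasing von Neumann subalgebras with weak\* dense union and with $\varphi$-preserving normal conditional expectations $E_n$. If every pair $(\omega|_{M_n},\varphi|_{M_n})$ is good, then $(\omega,\varphi)$ is good.*

*Proof.* The functionals $\varphi(y\,\cdot)$ with $y\in\bigcup_nM_n$ are norm dense in $M_*$, by Hahn–Banach and faithfulness. Each is fixed by $E_n$ for large $n$. Hence $\omega E_n\to\omega$ in norm.

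By (D2) and (E1),
$$D(\omega,\varphi)=D(\omega,\omega E_n)+D(\omega E_n,\varphi),\tag{6}$$
and the same holds for $S$. By (E1), the pair $(\omega E_n,\varphi)$ is good.

Put $S_n=S(\omega E_n,\varphi)$. Then $S_n\le S(\omega,\varphi)$, and lower semicontinuity of $S$ gives $S_n\to S(\omega,\varphi)$. By (6) and Lemma 6, $D(\omega,\varphi)\ge cS_n$. This proves the required inequality.

Now let $S(\omega,\varphi)<\infty$ and assume (i) or (ii), so that $D(\omega E_n,\varphi)=cS_n$. Under (ii), $D(\omega,\varphi)\le\liminf cS_n$, which gives equality. Under (i), note that $S(\omega,\omega E_n)=S(\omega,\varphi)-S_n\to0$. Lemma 7 gives $D(\omega,\omega E_n)\to0$, and (6) gives equality. ∎

**Lemma 9.** *Let $M$ be abelian, and let $p,r$ be normal states with $r$ faithful. Then $(p,r)$ is good. Moreover, if $b\in M$ is positive and invertible with $r(b)=1$, and $r_b=r(b\,\cdot)$, then*
$$D(p,r_b)=D(p,r)-c\,p(\log b).\tag{7}$$

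*Proof.* By (E1), we may replace $M$ by the algebra generated by the spectral projections of $dp/dr$. This algebra is generated by an increasing sequence of finite-dimensional subalgebras. So $(p,r)$ is good by Lemma 8.

To prove (7), return to the original $M$ and suppose first that $b$ has finite spectrum. The $r$-preserving expectation onto the finite-dimensional algebra generated by $b$ also preserves $r_b$. Apply (D2) with each of these two priors. The first terms agree, and the second terms are given by $cS$. This yields (7).

Next let $b_1,b_2$ be any two densities as in the statement, with $b_1\le\lambda b_2$ and $\lambda>1$. We claim that
$$D(p,r_{b_2})\le D(p,r_{b_1})+c\log\lambda.\tag{8}$$
We use a doubling construction similar to one in [BF, §4]. Put $k=b_1/(\lambda b_2)$. The map $E(x,y)=kx+(1-k)y$ splits the diagonal $M\to M\oplus M$, and
$$r_{b_2}E=\lambda^{-1}r_{b_1}\oplus(r_{b_2}-\lambda^{-1}r_{b_1}).$$
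Apply Lemma 6, and then (D2) for $\mathbb C^2\subset M\oplus M$:
$$D(p,r_{b_2})\le D(p\oplus0,\,r_{b_2}E)=D(p\oplus0,\,r_{b_1}\oplus0)+D([1],[\lambda^{-1}]).$$
By (E3), this is (8).

For general $b$ and any $\lambda>1$, choose $b'$ with finite spectrum, $r(b')=1$ and $\lambda^{-1}b\le b'\le\lambda b$. Use (7) for $b'$ and (8) in both directions. Each side of (7) for $b$ is then at most the other side plus $2c\log\lambda$. Let $\lambda\downarrow1$. ∎

**Lemma 10.** *Let $\tau$ be a faithful normal tracial state on $M$. Let $\varphi=\tau(b\,\cdot)$ be a state with $b\in M$ positive and invertible. Then every pair $(\omega,\varphi)$ is good.*

*Proof.* The spectral projections of the density of $\omega$ generate an abelian algebra. The $\tau$-preserving expectation onto it preserves $\omega$. So $(\omega,\tau)$ is good, by (E1) and Lemma 9.

The $\tau$-preserving expectation onto the abelian algebra generated by $b$ preserves $\varphi$. Apply (D2) to it with the priors $\varphi$ and $\tau$, and use (7):
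$$D(\omega,\varphi)=D(\omega,\tau)-c\,\omega(\log b).$$
The same identity holds for the chain divergence $S$, with $c=1$. Since $\omega(\log b)$ is finite, $(\omega,\varphi)$ is good. ∎

### 5.3 Arbitrary von Neumann algebras

We use Haagerup's reduction theorem, which has been applied to relative entropy before, for instance in [FGR].

**Haagerup reduction** [HJX, Theorem 2.1 and its proof]. *Let $\varphi$ be a faithful normal state on $M$. There are a von Neumann algebra $\hat M\supset M$, a faithful normal conditional expectation $Q:\hat M\to M$, and increasing von Neumann subalgebras $M_n\subset\hat M$ with weak\* dense union, such that, with $\hat\varphi=\varphi Q$:*

* *each $M_n$ is the range of a $\hat\varphi$-preserving normal conditional expectation;*
* *$M_n$ is the centralizer of $\hat\varphi(e^{-a_n}\cdot)$, for a bounded self-adjoint $a_n\in M_n$ lying in the centralizer of $\hat\varphi$.*

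In particular, $\hat\varphi|_{M_n}$ has a bounded invertible density with respect to a faithful normal tracial state.

**Proof of Theorem C for $\mathtt{W^*Stat}$.** Suppose $\omega\ll\varphi$. By (E3) we may assume that $\varphi$ is faithful. By Lemma 10, the restriction of $(\omega Q,\varphi Q)$ to each $M_n$ is good. By Lemma 8, $(\omega Q,\varphi Q)$ is good. By (E1), so is $(\omega,\varphi)$.

Otherwise $e=\operatorname{supp}\varphi$ satisfies $\omega(e)<1$, and $S(\omega,\varphi)=\infty$. If $c=0$, the pair is good by Lemma 6. If $c>0$, apply Lemma 6 to a $\varphi$-preserving expectation onto $\mathbb Ce+\mathbb C(1-e)$. It gives $D(\omega,\varphi)\ge D([\omega(e)],[1])=\infty$. ∎

**Proof of Theorem C for $\mathtt{SbStat}$.** Lemma 1, (E1), (E2) and Lemmas 6 and 7 hold with the same proofs. One uses countable products of standard Borel spaces and the total variation norm.

Let $p$ be absolutely continuous with respect to $r$. Choose refining finite partitions into nonempty Borel sets that generate the $\sigma$-algebra. Let $f_n$ be the quotient maps. Let $s_n$ condition $r$ on each cell, with an arbitrary probability measure on each null cell.

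Then $s_nf_nr=r$, and $s_nf_np\to p$ in total variation by the martingale convergence theorem. The finite pairs $(f_np,f_nr)$ are good. The proof of Lemma 8, from (6) onward, shows that $(p,r)$ is good.

If $p$ is not absolutely continuous with respect to $r$, choose an $r$-null set of positive $p$-measure. Apply Lemma 6 to the partition into this set and its complement, as above. ∎

**Proof of Corollary D.** For part 1, extend the functor by the value $\infty$ on morphisms with $\mathrm{RE}=\infty$. The extension is a functor because $\mathrm{RE}$ is one. In the finite settings, Theorem A applies, and the relation $R$ must be $\ll$. In the other two settings, Theorem C applies with hypothesis (i). Optimal morphisms to the point determine $\Phi$, and then $\beta$ determines $c$.

For part 2, we have $\Phi=0$. By Theorem A, the restriction of $F$ to the finite setting is $D_{\ll,c}$ or $D_{\sim,c}$ with $c>0$. The latter is not lower semicontinuous in its first argument. So $F(\beta)=c\log2$, and Theorem C applies with hypothesis (ii). ∎

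## 6. Limits of the results

**Nonnegativity is needed.** Let $A:\mathbb R\to\mathbb R$ be additive and discontinuous. Then $A\circ\mathrm{RE}$ is a real-valued functor on the morphisms of finite relative entropy. It vanishes on optimal morphisms, but it is not a multiple of $\mathrm{RE}$.

**Finiteness on optimal morphisms is needed.** For $(f,s):(X,p)\to(Y,q)$ in $\mathtt{FinStat}$, put
$$F(f,s)=\begin{cases}(\max p)\,\mathrm{RE}(f,s)&\text{if }\max q=\max p,\\ \infty&\text{otherwise.}\end{cases}$$
Since $\max q\ge\max p$ always holds, this is a functor. Take $p=(a,\frac{1-a}2,\frac{1-a}2)$ with $\frac12\le a<1$, and let $f$ merge the last two points. Then $F(f,s)=a\,\mathrm{RE}(f,s)$ for all $s$. So no single constant $c$ describes the finite values of $F$, even up to a coboundary.

**Theorem C(b) needs a hypothesis such as (i) or (ii).** On $\mathtt{SbStat}$, put $D(p,r)=S(p,r)$ if $dp/dr$ exists and $\log(dp/dr)\in L^2(p)$. Put $D(p,r)=\infty$ otherwise.

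To check (D2), we may assume $S(p,st)<\infty$, since otherwise both sides are infinite. The three log-likelihood ratios then satisfy $\ell=\ell_1+\ell_2\circ f$, $p$-almost surely. Each of $\ell$, $\ell_1$ and $\ell_2\circ f$ is below $-x$ with $p$-probability at most $e^{-x}$, so their negative parts lie in $L^2(p)$. Hence $\ell\in L^2(p)$ exactly when both summands are, and (D2) follows.

Thus $D$ defines a functor that vanishes on optimal morphisms and has $D(\beta)=\log2$. It differs from $S$ at the pair $p_n\propto n^{-3}$, $r_n\propto e^{-n}$ on the positive integers.

This example also shows that the list (1) is not exhaustive in infinite dimension. We do not classify the functors on $\mathtt{W^*Stat}$ or $\mathtt{SbStat}$ that are infinite on $\beta$.
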